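# Overlapping loops to all orders for the fermionic renormalization group map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman, Knörrer and Trubowitz proved nonperturbatively that the two-point part and the non-ladder four-point part of a fermionic effective interaction gain one volume factor $J$, provided the interaction has no quadratic part. We extend this to any number of external legs, allow a quadratic part, and obtain every power of $J$. Under their axioms, the sum of all non-cactus graphs is $O(J)$. Under the iterated form of these axioms, which their configurations of seminorms satisfy, the sum of all graphs with at least $k$ separate overlaps is $O(J^k)$. The exponent is optimal.

## 1. Setting and results

### 1.1 The axioms

We use the framework of [FKT1, FKT2]. Let $V$ be a complex vector space with antisymmetric bilinear forms $C$ and $D$. We call the tensor factors of $V^{\otimes m}$ *legs*. A *line* is a pair of legs together with a type, $C$ or $D$.

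For a set $M$ of disjoint lines, $\mathrm{Con}_M$ moves each pair to the front, multiplies by the sign of that permutation, and applies the corresponding form to each pair. Thus $\mathrm{Con}_{M\cup M'}=\mathrm{Con}_{M'}\mathrm{Con}_M$. For a set $B$ of legs, $\mathrm{Pf}^C_B$ is the sum of $\mathrm{Con}_M$ over all perfect matchings $M$ of $B$ by $C$-lines. This is the Grassmann Gaussian integral over the legs in $B$. Define $\mathrm{Pf}^D_B$ likewise.

Seminorms on the spaces $V^{\otimes m}$ are invariant under permutations of legs and vanish on scalars. As in [FKT1], they and the constant $\mathfrak c$ below may take values in formal power series with nonnegative coefficients, ordered coefficientwise. Smallness conditions then refer to the constant term. Our upper bounds use only sums, products and monotonicity.

**Hypothesis $(H_k)$.** There are families of seminorms $\|\cdot\|_0\ge\dots\ge\|\cdot\|_k$, a constant $\mathfrak c$, and numbers $b,J>0$ with the following properties.

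* **(I)** For $j\le k$, both $\|\mathrm{Pf}^C_Bf\|_j$ and $\|\mathrm{Pf}^D_Bf\|_j$ are at most $(b/2)^{|B|}\|f\|_j$.
* **(C)** For $j\le k$, if $M$ is one $C$-line from $f$ to $f'$, then $\|\mathrm{Con}_M(f\otimes f')\|_j\le\mathfrak c\|f\|_j\|f'\|_j$.
* **(T)** For $j<k$, if $M$ consists of three lines from $f$ to $f'$, at least one of type $C$, then $\|\mathrm{Con}_M(f\otimes f')\|_{j+1}\le Jb^4\mathfrak c\|f\|_j\|f'\|_j$.

Hypothesis $(H_1)$ is [FKT2, Definition VI.1], with $\|\cdot\|_0=\|\cdot\|$ and $\|\cdot\|_1=\|\cdot\|_{\rm impr}$. We use complex coefficients, which loses nothing for the improved bounds [FKT2, Remark VI.7(i)].

In applications, $(H_1)$ is derived from a configuration of seminorms $|\cdot|_1,|\cdot|_3,\dots,|\cdot|_q$ [FKT2, Definition VI.13]. If $q\ge2k+1$, the same configuration gives $(H_k)$, with
$$\|f\|_j=\sum_{p\le q-2j,\ p\text{ odd}}J^{(1-p)/2}|f|_p. \tag{1}$$
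This is [FKT2, Lemma VI.15], applied with $q-2j$ in place of $q$.

Identify the homogeneous parts $f_m$ of a Grassmann function $f$ with antisymmetric tensors, and set
$$N_j(f;\alpha)=\frac{\mathfrak c}{b^2}\sum_m(\alpha b)^m\|f_m\|_j .$$
For even $W$, the effective interaction $W'$ is defined, modulo constants, by
$$:\!W'\!:_D(\psi)=\log\int e^{:W:_{C+D}(\psi+\xi)}\,d\mu_C(\xi).$$

### 1.2 Previous results

The main theorem of [FKT2], Theorem VI.6(ii), is as follows. Assume $(H_1)$, $\alpha\ge8$, $N_0(W;64\alpha)<\alpha/8$ and $W_2=0$. Then
$$N_1(W_2';\alpha),\quad N_1\Big(W_4'-W_4-\tfrac12\sum_{r\ge1}L_r(W_4);\alpha\Big)\ \le\ \frac{2^{10}J}{\alpha^6}\,\frac{N_0(W;64\alpha)^2}{1-\frac8\alpha N_0(W;64\alpha)}, \tag{2}$$
where $L_r(W_4)$ is the ladder with $r+1$ vertices. The assumption $W_2=0$ is needed because the expansion used there cannot detect certain overlapping loops [FKT2, Remark VI.7(ii)].

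Order by order in perturbation theory, Feldman, Salmhofer and Trubowitz obtained one volume gain for overlapping graphs [FST1] and two for doubly overlapping graphs [FST3]. Their graph-by-graph bounds grow factorially with the order.

Arch expansions [DR, AMR] extract loop lines nonperturbatively, in order to control the self-energy of particular models. General convergence theorems such as [SW] and the recent [OS] contain no volume gain. To my knowledge, (2) is the strongest nonperturbative overlapping-loop bound in this generality, and no nonperturbative bound with an arbitrary number of gains was known.

### 1.3 Graphs and their overlap number

For $\mathbf m=(m_1,\dots,m_n)$, give vertex $v$ the $m_v$ legs of $W_{m_v}$. A *graph* is a set $G$ of disjoint lines, none joining a vertex to itself, whose $C$-lines connect all the vertices. Unused legs are *external*. Set
$$\mathrm{Val}(G)=\mathrm{Ant}\,\mathrm{Con}_G(W_{m_1}\otimes\dots\otimes W_{m_n}),$$
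where the antisymmetrizing projection $\mathrm{Ant}$ does not increase seminorms. The Taylor series of $W'$ is
$$W'=\sum_{n\ge1}\frac1{n!}\sum_{\mathbf m}\sum_G\mathrm{Val}(G). \tag{3}$$
Indeed, the logarithm selects the $C$-connected contractions, and undoing the Wick ordering of $W'$ adds arbitrary $D$-lines. The Wick ordering of $W$ cancels all lines from a vertex to itself.

An *assembly* of $G$ starts with the vertices as singleton clusters. It then performs $n-1$ merges, each of two clusters joined by a $C$-line. A merge is *triple* if at least three lines join the two clusters. Define the **overlap number**
$$\kappa(G)=\text{the largest number of triple merges in an assembly of }G.$$

By Lemma 1(e), $\kappa(G)=0$ exactly when $G$ is a *cactus*, meaning that no line lies on two cycles. For graphs with only $C$-lines, $\kappa\ge1$ means overlapping, and $\kappa\ge2$ means doubly overlapping in the sense of [FST3, Definition 2.1].

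Let $W^{[k]}$ and $W^{[\ge k]}$ be the series (3) restricted to $\kappa(G)=k$ and to $\kappa(G)\ge k$. Every bound below on such a series is proved for the sum over $(n,\mathbf m)$ of the seminorms of its terms. It therefore includes absolute convergence.

### 1.4 New results

Throughout, $W$ is even, $\alpha\ge8$, and $\mathsf N=N_0(W;8\alpha)$. No assumption is made on $W_2$.

**Theorem 1.** *Assume $(H_1)$ and $\mathsf N<2\alpha^2$. Then the cactus sum $W^{[0]}$ converges, and*
$$N_0(W'-W;\alpha),\quad N_0(W^{[0]}-W;\alpha)\ \le\ \frac1{16\alpha^2}\,\frac{\mathsf N^2}{1-\mathsf N/(2\alpha^2)}, \tag{4}$$
$$N_1(W'-W^{[0]};\alpha)\ \le\ \frac{2J}{\alpha^6}\,\frac{\mathsf N^2}{1-\mathsf N/(2\alpha^2)}. \tag{5}$$
*If $W_2=0$, then $W^{[0]}_2=0$ and $W^{[0]}_4=W_4+\frac12\sum_{r\ge1}L_r(W_4)$.*

Thus (5) implies (2). It covers all degrees at once, allows a quadratic part, and enlarges the allowed size of the interaction from order $\alpha$ to order $\alpha^2$.

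**Theorem 2.** *Let $k\ge1$. Assume $(H_k)$, $\mathsf N<\alpha^2/4$, and one of the following:*

* *(a) $\alpha\ge52k^2$;*
* *(b) $W$ is a polynomial of degree at most $\mu$.*

*Then*
$$N_k(W^{[k]};\alpha),\quad N_k(W^{[\ge k]};\alpha)\ \le\ A\Big(\frac J{\alpha^6}\Big)^k\frac{\mathsf N^{k+1}}{1-4\mathsf N/\alpha^2}. \tag{6}$$
*The constant $A$ depends only on $k$ in case (a), and only on $k$ and $\mu$ in case (b).*

Hence $W'=W^{[0]}+\dots+W^{[k-1]}+O(J^k)$, where each $W^{[j]}$ is a convergent sum of size $O(J^j)$. For polynomial interactions the smallness condition does not depend on $k$.

**Theorem 3 (optimality).** *Let $G$ be a graph with $n$ vertices, each having an even number of legs and at least one external leg. Let $0<J\le1$ and $\varepsilon>0$. There are $V,C,D$, norms satisfying every $(H_k)$ with $\mathfrak c=1$ and $b=2$, and an even $W$ with $\sum_m\|W_m\|_0\le n\varepsilon$, with the following property. The graphs isomorphic to $G$ contribute to $W'$ a monomial whose norms are all at least $\varepsilon^nJ^{\kappa(G)}$, and no other graph contributes to that monomial.*

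So the exponent in (6) cannot be raised, and no such graph with $\kappa(G)<k$ can be moved into the $O(J^k)$ remainder.

A single graph is easily bounded by a multiple of $J^{\kappa(G)}$. The difficulty is that there are too many graphs to sum such bounds. We partition the graphs containing a given tree into only exponentially many *cells*. Each cell sums to a product of Gaussian integrals, and a few explicit lines exhibit the overlaps of all its graphs.

## 2. Combinatorics of the overlap number

In this section external legs play no role. A *tree* of $G$ is a rooted spanning tree of $C$-lines. A *leaf* is a non-root vertex without children. The *path* of a non-tree line is the tree path between its ends. When we contract a set of vertices, we delete the lines inside it.

**Lemma 1.**

* (a) Adding a line does not decrease $\kappa$. It leaves $\kappa$ unchanged if three lines of the same type already join the same two vertices.
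* (b) Contracting a $C$-line does not increase $\kappa$.
* (c) If $v$ meets at most two lines, contracting a $C$-line at $v$ leaves $\kappa$ unchanged.
* (d) If $r$ leaves of a tree each meet at least two non-tree lines, then $\kappa\ge r/3$.
* (e) $\kappa(G)=0$ if and only if $G$ is a cactus. In that case, for any tree, the paths of the non-tree lines are pairwise edge-disjoint.

*Proof.* Part (a) is immediate. For (b), perform the merge along that line first.

(c) In an optimal assembly, the first merge involving $v$ is not triple. It joins $\{v\}$ to a cluster containing a $C$-neighbour $u$ of $v$. Move this merge to the beginning, as the merge of $v$ with $u$. Every other merge keeps all its lines. Together with (b), this proves the claim for the line $vu$. If both lines at $v$ have type $C$, the two contractions give isomorphic graphs.

(d) Assemble all the other vertices first. Then add the $r$ leaves in uniformly random order. With probability at least $1/3$, a given leaf is added after the other ends of two chosen non-tree lines at it. Its merge is then triple.

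(e) A triple merge gives two cycles with a common line. Conversely, suppose $\kappa=0$ and fix a tree. If two paths shared a tree line $e$, assembling along the tree with $e$ last would give a triple merge. So the fundamental cycles are edge-disjoint. Every cycle is a sum modulo 2 of fundamental cycles, and hence is one of them. ∎

**Lemma 2.** *Suppose $\kappa(G)\le k$ and a tree $T$ of $G$ has at most $3k$ leaves. There is a set $Z$ of at most $10k^2$ vertices such that the non-tree lines not having both ends in $Z$ have pairwise edge-disjoint paths.*

*Proof.* For as long as possible, choose a tree line $e_i$ lying on the paths of two non-tree lines whose paths avoid $e_1,\dots,e_{i-1}$. Suppose this produces $e_1,\dots,e_j$. Assemble along $T$, ending with $e_j,\dots,e_1$ in that order. These last $j$ merges are triple, so $j\le k$.

Let $Z$ be the set of ends of those non-tree lines whose paths contain some $e_i$. By maximality, the other non-tree lines have edge-disjoint paths.

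Fix $i$ and a component $U$ of $T-e_i$. Mark the vertices of $U$ that are joined to its complement $U^c$ by a non-tree line. The vertex set of $T$ is a disjoint union of at most $3k$ tree paths, so the same holds for $U$. Pair off consecutive marked vertices on each path. This gives $r$ disjoint subpaths with two marked vertices each, and leaves at most $3k$ marked vertices unpaired.

If $r\ge1$, extend these subpaths to a partition of $U$ into $r$ subtrees. Assemble $U^c$ and each subtree separately. Then attach the subtrees to $U^c$ one at a time along $T$. Each attachment involves a tree line and two non-tree lines, so $r\le k$.

Thus $U$ has at most $5k$ marked vertices. There are at most $2k$ choices of $(i,U)$, so $|Z|\le10k^2$. ∎

## 3. Trees and cells

### 3.1 The tree formula

Fix $n\ge2$ and $\mathbf m$. Root all trees at vertex 1. Given a tree $T$ and $s\in[0,1]^{\{2,\dots,n\}}$, assign weights to lines as follows. A $D$-line has weight $X=1$. A $C$-line has weight
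$$X=\begin{cases}1&\text{if its ends have equal depth in }T,\\ s_v&\text{if the depths differ by one and }v\text{ is the deeper end},\\0&\text{otherwise.}\end{cases}$$
Write $X(M)$ for the product of the weights of the lines in $M$. For every graph $G$,
$$\sum_{T\subset G}\int X(G\setminus T)\,ds=1. \tag{7}$$

To see this, note that the integrand vanishes unless depth in $T$ equals distance from the root along the $C$-lines of $G$. Let $r_v$ be the number of $C$-lines from $v$ to vertices one step closer to the root. There are $\prod_{v\ne1}r_v$ trees with the required property. Each contributes $\prod_{v\ne1}\int_0^1s_v^{r_v-1}ds_v=\prod_{v\ne1}r_v^{-1}$.

Identity (7) is the rooted formula of Abdesselam and Rivasseau [AR], whose layer structure goes back to [FMRT]. Since it holds graph by graph, it can be inserted into a sum over any class of graphs.

### 3.2 Cells

Fix $T$. Fix also disjoint sets $L_C,L_D$ of legs not used by $T$, and put $L=L_C\cup L_D$. Let $\mathcal M$ be the set of perfect matchings of $L$ that pair $L_C$ by $C$-lines and $L_D$ by $D$-lines, and never pair two legs of one vertex.

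A *cell* is a nonempty subset of $\mathcal M$ specified by:

* a set $F$ of *exposed* lines;
* a partition of the remaining legs of $L$ into *blocks*;
* a partition of each block into *classes*, such that legs of that block on the same vertex lie in the same class.

The cell consists of all $M\in\mathcal M$ that contain $F$ and whose other lines each join two different classes of one block.

To *expose a leg* is to split a cell according to the partner of that leg, adding the resulting line to $F$. This partitions the cell into at most $|L|$ cells. If the leg already belongs to a line of $F$, nothing is done. Such row expansions are also the basic step of the arch expansions [DR, AMR].

**Lemma 3.** *Assume $(H_j)$. If $Q$ is a cell with $\kappa(T\cup F)\ge j$, then for all $s$,*
$$\Big\|\sum_{M\in Q}X(M)\,\mathrm{Val}(T\cup M)\Big\|_j\le J^j\,\mathfrak c^{\,n-1}\,3^{|L_C|}\,b^{|L|}\prod_v\|W_{m_v}\|_0 .$$

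*Proof.* We first contract $T\cup F$. Choose an assembly of it and $j$ of its triple merges. At each of these, contract three lines, including a $C$-line, using (T). At each other merge, contract one $C$-line using (C).

The seminorms decrease with their index. By induction, a cluster $S$ containing $i$ of the chosen merges therefore carries a tensor $f_S$ with
$$\|f_S\|_i\le(Jb^4)^i\,\mathfrak c^{|S|-1}\prod_{v\in S}\|W_{m_v}\|_0 .$$
This uses $n-1+2j$ lines. Each of the remaining $|F|-2j$ lines costs at most $b^2$, by (I) with $|B|=2$. Hence
$$\Big\|\mathrm{Con}_{T\cup F}\bigotimes_vW_{m_v}\Big\|_j\le J^j\mathfrak c^{\,n-1}b^{2|F|}\prod_v\|W_{m_v}\|_0 .$$
Also $|X(F)|\le1$.

The sum over the other lines factors over blocks and types. Each factor is an operator
$$P=\sum_M\ \prod_{\{x,y\}\in M}Y(x,y)\ \mathrm{Con}_M,$$
where $M$ runs over all perfect matchings of a set $B$ by lines of one type.

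Say that $Y$ has *width* at most $\gamma$ if $Y(x,y)=\sum_ru_r(x)u_r(y)$, with complex functions $u_r$ satisfying $\sum_r|u_r(x)|\le\gamma$ for all $x$. Expanding the product then gives
$$P=\sum_{\rho}\ \prod_{x\in B}u_{\rho(x)}(x)\ \prod_r\mathrm{Pf}_{\rho^{-1}(r)},$$
where $\rho$ assigns an index $r$ to each leg of $B$. By (I), $\|Pf\|_j\le(\gamma b/2)^{|B|}\|f\|_j$. Widths are submultiplicative under pointwise products.

The indicator that $x$ and $y$ lie in different classes is $1-\sum_K1_K(x)1_K(y)$, summed over classes $K$. It has width at most 2. So each $D$-leg costs at most $b$.

For $C$-lines this indicator is multiplied by $X$. Let $\chi_d(x)$ indicate that the vertex of $x$ has depth $d$. Let $\sigma_d(x)=s_v$ if $x$ is on a vertex $v$ of depth $d+1$, and $\sigma_d(x)=0$ otherwise. Then
$$X(x,y)=\sum_{d\ge0}\big[(\chi_d+\sigma_d)(x)\,(\chi_d+\sigma_d)(y)-\sigma_d(x)\sigma_d(y)\big].$$
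This has width at most 3, so each $C$-leg costs at most $3b$. ∎

**Lemma 4.** *Assume $(H_j)$ and fix $n\ge2$. Let $\mathcal G$ be a class of graphs. Suppose that, for all $\mathbf m$ with every $W_{m_v}\neq0$ and all $T,L_C,L_D$, the set $\{M\in\mathcal M:T\cup M\in\mathcal G\}$ is a disjoint union of at most $K\alpha^{|L|}$ cells, each with $\kappa(T\cup F)\ge j$. Then*
$$\frac1{n!}\sum_{\mathbf m}N_j\Big(\sum_{G\in\mathcal G}\mathrm{Val}(G);\alpha\Big)\le KJ^j\,\frac{\alpha^2}2\Big(\frac{\mathsf N}{4\alpha^2}\Big)^n .$$

*Proof.* Put $a_m=\mathfrak c\,b^{m-2}\|W_m\|_0$, so that $\mathsf N=\sum_ma_m(8\alpha)^m$. Insert (7) and apply Lemma 3. The number of external legs is $e=\sum_vm_v-2(n-1)-|L|$. Summing $3^{|L_C|}$ over the splittings of $L$ gives $4^{|L|}$. So the left side is at most
$$\frac{KJ^j}{n!}\sum_{\mathbf m}\sum_T\sum_L(4\alpha)^{|L|}\alpha^e\prod_va_{m_v}=\frac{KJ^j}{n!}\sum_{\mathbf m}\sum_T\prod_va_{m_v}(5\alpha)^{m_v-d_v},$$
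where $d_v$ is the degree of $v$ in $T$.

By Cayley's formula, the number of trees with degrees $d_v$, including the choice of legs, is
$$(n-2)!\prod_vm_v\binom{m_v-1}{d_v-1}.$$
Insert $1=\alpha^{2-2n}\prod_v\alpha^{d_v}$, and then drop the constraint on $\sum_v d_v$. Since
$$\sum_dm\binom{m-1}{d-1}\alpha^d(5\alpha)^{m-d}=m\,6^{m-1}\alpha^m\le\tfrac14(8\alpha)^m,$$
the total is at most $KJ^j\alpha^{2-2n}(\mathsf N/4)^n/(n(n-1))$. ∎

## 4. The first decomposition

Fix $T,L_C,L_D$ and $M\in\mathcal M$. We process the vertices in a fixed order, children before parents, and declare some of them *hubs*. At $v$, define:

* $S_v$: the union of $\{v\}$ and the sets $S_c$ of the non-hub children $c$ of $v$;
* $A_v$: the legs of $L$ at $v$, together with the sets $O_c$ of those children;
* $O_v$: the legs of $A_v$ whose partners lie on vertices outside $S_v$;
* $B_v=A_v\setminus O_v$.

The root is a hub. Any other $v$ is a hub if at least three lines of $T\cup M$ leave $S_v$. The line to the parent always leaves $S_v$, so a non-hub has $|O_v|\le1$. In particular $|A_v|\le m_v$ for all $v$.

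The sets $S_v$ of the hubs are called *pieces*. They partition $T$ into subtrees, and contracting them gives a rooted tree $T^*$. The legs in $O=\bigcup_{v\text{ hub}}O_v$ are called *outer*. The *record* of $M$ is the family $(O_v)_v$.

**Lemma 5.** *There are at most $2^{|L|+n-1}$ records. A record determines the pieces, and the matchings with that record form a cell. Its blocks are the sets $B_v$, with one class for each vertex, and $O$, with one class for each piece. Moreover:*

1. *$\kappa(T\cup M)=\kappa(T^*\cup M|_O)$ for every $M$ in the cell.*
2. *Every leaf of $T^*$ has at least two outer legs.*

*Proof.* By construction, the sets $B_v$ and $O$ partition $L$. Every leg of $L$ on $S_v$ lies either in $A_v$ or in some $B_u$ with $u\in S_v\setminus\{v\}$.

By induction, $M$ matches each $B_v$ within itself. Indeed, the partner of a leg of $B_v$ lies on $S_v$. It lies in no earlier $B_u$, and by definition it is not in $O_v$.

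It follows that exactly $|O_v|$ lines of $M$ leave $S_v$. So the record determines, in order, the sets $S_v$ and $A_v$ and the hubs. The size of $A_v$ is at most the number of legs of $L$ at $v$ plus the number of children of $v$. Choosing the subsets $O_v\subset A_v$ in turn gives at most $2^{|L|+n-1}$ records.

Every matching with a given record lies in the stated cell. Conversely, let $M'$ lie in that cell. The legs of $B_v$ have their $M'$-partners in $B_v$, hence on $S_v$. If $v$ is a hub, the legs of $O_v$ are matched to other pieces. If $v$ is not a hub and $O_v=\{x\}$, all other legs of $L$ on $S_v$ lie in blocks $B_u$ with $u\in S_v$. These blocks do not contain $x$, so the partner of $x$ is outside $S_v$. By induction, $M'$ has the given record.

For (1), contract the line from each non-hub $v$ to its parent, in the processing order. At that moment $S_v$ is a single vertex meeting at most two lines, so Lemma 1(c) applies.

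For (2), at least three lines leave a leaf of $T^*$, and only one of them is a tree line. ∎

### Proof of Theorem 1

Write $\lambda=|L|$. If $T^*$ is a single vertex, then $\kappa=0$ throughout the cell, by Lemma 5(1). Otherwise $T^*$ has a leaf, and $\kappa\ge1$ throughout the cell, by Lemma 5 and Lemma 1(d).

So both the class of all graphs and the class of cacti satisfy Lemma 4 with $j=0$ and $K=2^{n-1}$. The terms with $n=1$ sum to $W$. Summing $\frac{\alpha^2}4\big(\mathsf N/(2\alpha^2)\big)^n$ over $n\ge2$ gives (4).

In each non-cactus cell, choose a leaf of $T^*$ and expose two of its outer legs. These cannot be matched to each other. Hence $\lambda\ge4$, and at most $(\lambda-2)(\lambda-3)$ cells result. By Lemma 1(b,d), each has
$$\kappa(T\cup F)\ge\kappa(T^*\cup F)\ge1.$$
For even $\lambda\ge4$ and $\alpha\ge8$,
$$2^\lambda(\lambda-2)(\lambda-3)\le32\,\alpha^{\lambda-4}.$$
Indeed, equality holds at $\lambda=4$, and raising $\lambda$ by 2 multiplies the left side by at most 24. Lemma 4 with $j=1$ and $K=32\alpha^{-4}2^{n-1}$ gives (5).

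Finally, suppose $W_2=0$. By Lemma 1(e), a cactus on $n\ge2$ vertices has at most $2(n-1)$ lines, with equality only for a tree with every line doubled. It therefore has at least $4n-4(n-1)=4$ external legs. Equality forces a doubled tree with four-legged vertices, which is a doubled path.

Each double line contains a $C$-line. By Wick's rule, the graphs of this form along the path $1,2,\dots,n$ sum to the ladder $L_{n-1}(W_4)$ of [FKT2, Definition VI.5]. There are $n!/2$ paths on $n$ labelled vertices, which gives the factor $\frac12$. ∎

## 5. The second decomposition

Fix $k\ge1$. Call a cell *decided* if either $\kappa(T\cup F)>k$, or $\kappa(T\cup M)=\kappa(T\cup F)$ for all its matchings $M$. Put
$$p=13k^2,\qquad\Lambda=|L|+3k+1,\qquad\nu=\min\big(|L|,\ p\max_vm_v\big).$$

**Lemma 6.** *Each cell of Lemma 5 is a disjoint union of at most $8^n\,p^\nu\Lambda^{4p^2}$ decided cells.*

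*Proof.* We subdivide only the block $O$. For $F\subset M|_O$, Lemmas 1 and 5 give
$$\kappa(T^*\cup F)\le\kappa(T\cup F)\le\kappa(T\cup M)=\kappa(T^*\cup M|_O).$$
So it suffices to check the defining property on the contracted graph. Below, the degree of a piece means its degree in $T^*$.

*Case 1: $T^*$ has more than $3k$ leaves.* Expose two outer legs at each of $3k+1$ leaves. This gives at most $\Lambda^{6k+2}$ cells. By Lemma 1(d), each has $\kappa(T^*\cup F)>k$.

From now on, $T^*$ has at most $3k$ leaves. It then has at most $3k+1$ pieces of degree one. Hence all degrees are at most $3k+1$, and fewer than $3k$ pieces have degree three or more.

*Case 2: more than $10k^2$ pieces have degree at most two and at least three outer legs.* Expose three outer legs at each of $10k^2+1$ such pieces. This gives at most $\Lambda^{30k^2+3}$ cells.

Suppose one of these cells had $\kappa(T^*\cup F)\le k$. Some chosen piece would lie outside the set $Z$ of Lemma 2. Three edge-disjoint paths would start at that piece, although its degree is at most two. This is impossible, so all these cells are decided.

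*Case 3: neither case applies.* Call a piece *small* if it has degree at most two and at most two outer legs. Call it *large* otherwise. There are fewer than $p$ large pieces. We subdivide in three steps.

**Step A.** Label each outer leg of a large piece by the piece of its partner if that piece is large, and by the word "small" otherwise. At most $\nu$ legs are labelled, so there are at most $p^\nu$ labellings.

Each labelling that occurs defines a cell. There is one block with two classes for each pair of large pieces. The remaining outer legs form a block $R$. It has one class for each small piece, and one further class containing all legs labelled "small". Every line in $R$ thus has an end on a small piece.

**Step B.** In each block belonging to a pair of large pieces, and for each type, expose three legs of that type in one class. If there are fewer than three, expose them all. This multiplies the number of cells by at most $\Lambda^{3p^2}$.

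**Step C.** While $\kappa(T^*\cup F)\le k$ and $R$ has an unexposed leg, expose the first such leg.

When Step C stops, either $\kappa(T^*\cup F)>k$ or all of $R$ is exposed. In the second case, each unexposed line of $M|_O$ is parallel to three exposed lines of its own type, so Lemma 1(a) applies. In both cases the cell is decided.

It remains to count the outcomes of Step C. Let $\mathcal F$ be the family of sets $F'$ of disjoint lines, each joining different classes of $R$, with $\kappa(T^*\cup F')\le k$. Starting from one cell of Step B, every cell that Step C splits is determined by its exposed lines in $R$. These lines form a member of $\mathcal F$. So there are at most $\Lambda|\mathcal F|$ outcomes.

Given $F'\in\mathcal F$, take $Z$ from Lemma 2 applied to $T^*\cup F'$. Each line with both ends in $Z$ uses an outer leg of a small piece in $Z$. There are therefore at most $20k^2$ such lines, and at most $\Lambda^{40k^2}$ possibilities for the set they form.

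The other lines of $F'$ have edge-disjoint paths. They can be reconstructed from local data. For each piece and each tree line $e$ at it, record one of the following:

* no path uses $e$;
* the path using $e$ ends here, at a specified outer leg;
* the path using $e$ continues along a specified tree line.

At a small piece there are at most 8 possibilities. One has a path passing through. At most $1+4+2=7$ assign distinct outer legs to some of the tree lines. At a large piece there are at most $\Lambda^{3k+1}$ possibilities. Hence
$$|\mathcal F|\le8^n\Lambda^{40k^2+p(3k+1)}.$$
Finally, $3p^2+1+40k^2+p(3k+1)\le4p^2$. The exponents in Cases 1 and 2 are also at most $4p^2$. ∎

### Proof of Theorem 2

Let $\mathcal G$ be either $\{\kappa=k\}$ or $\{\kappa\ge k\}$. Each decided cell lies entirely inside or entirely outside $\mathcal G$. Those inside satisfy $\kappa(T\cup F)\ge k$.

A graph with $k$ triple merges has $n\ge k+1$ vertices and at least $n-1+2k$ lines. So only $n\ge k+1$ and $\lambda=|L|\ge4k$ occur. By Lemmas 5 and 6, the number of cells is at most
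$$2^{n-1}8^n\cdot2^\lambda p^\nu\Lambda^{4p^2}.$$

In case (a) we have $2p\le\alpha/2$, so
$$2^\lambda p^\nu\le(2p)^{4k}(\alpha/2)^{\lambda-4k}.$$
In case (b),
$$2^\lambda p^\nu\le2^{4k}p^{p\mu}(\alpha/2)^{\lambda-4k}.$$
Also, $2^{-\lambda}(\lambda+3k+1)^{4p^2}$ is bounded in terms of $k$ alone.

In both cases Lemma 4 therefore applies with $j=k$ and $K=A'\alpha^{-4k}2^{n-1}8^n$, where $A'$ has the dependence stated in the theorem. Summing over $n$ gives
$$\frac{A'}4J^k\alpha^{2-4k}\sum_{n\ge k+1}\Big(\frac{4\mathsf N}{\alpha^2}\Big)^n=4^kA'\Big(\frac J{\alpha^6}\Big)^k\frac{\mathsf N^{k+1}}{1-4\mathsf N/\alpha^2}.\qquad∎$$

## 6. Proof of Theorem 3

Let $V$ have a basis $\psi_x$ indexed by the legs of $G$. For each $C$-line $\{x<y\}$ of $G$, put $C(\psi_x,\psi_y)=-C(\psi_y,\psi_x)=1$. All other entries of $C$ vanish. Define $D$ likewise.

A *word* is a nonempty multiset of legs. We assign scores to derivations of words. A derivation may start from any number of *vertex words*, each consisting of the legs of one vertex and having score 0. It may also start from *arbitrary words*, each with score $-n$. The allowed operations are:

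1. Delete the two ends of a line of $G$ from a word. The score is unchanged.
2. Unite two words and delete the ends of a $C$-line running between them. The scores add.
3. Unite two words and delete the ends of three lines running between them, at least one of type $C$. The scores add, plus 1.

Let $g(\mathbf x)$ be the largest score of a derivation of $\mathbf x$. A derivation from $t$ vertex words and $t'$ arbitrary words has score at most $t+t'-1-nt'$. External legs are never deleted, so $t\le|\mathbf x|$. Thus $g(\mathbf x)$ is finite.

For $m\ge1$ and every $j$, set
$$\Big\|\sum_{\mathbf x}f(\mathbf x)\,\psi_{x_1}\otimes\dots\otimes\psi_{x_m}\Big\|_j=\sum_{\mathbf x}|f(\mathbf x)|\,J^{g(\mathbf x)}.$$
Each $\mathrm{Pf}_B$ sends a basis tensor either to 0 or, up to sign, to a basis tensor obtained by deleting lines. Since $J\le1$, the three operations give (I), (C) and (T), with $b=2$ and $\mathfrak c=1$.

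Take $W=\varepsilon\sum_v\prod_{x\text{ at }v}\psi_x$. Vertex words have $g\ge0$, so $\sum_m\|W_m\|_0\le n\varepsilon$.

Let $E$ be the set of external legs of $G$. To produce the monomial $\prod_{x\in E}\psi_x$ in (3), each monomial of $W$ must be used exactly once. All other legs must then be contracted as in $G$. So the coefficient of this monomial is $\pm\varepsilon^n$, and it comes only from graphs isomorphic to $G$. The norm of this term is $\varepsilon^nJ^{g(E)}$.

Any derivation of $E$ has $t\le n$. If $t'\ge1$, its score is at most $(n-1)(1-t')\le0$. If $t'=0$, it uses each vertex word exactly once. Its unions then form an assembly of $G$, in which each operation of the third kind is a triple merge. Hence $g(E)\le\kappa(G)$. ∎

## 7. Example: the vector model

Consider the model of [FKT2, §X], with $n_c$ colours and $D=0$. By [FKT2, Proposition X.1], its seminorms $|\cdot|_p$, for odd $p\le q$, form a configuration for every odd $q$. So (1) with $J=1/n_c$ gives $(H_k)$ for every $k$.

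Let $W$ be a colour-preserving quartic interaction, and put $g=b^2\mathfrak c\,n_c\,|\!|\!|W|\!|\!|$ in the notation of that section. By [FKT2, (X.2)], $\|W\|_0\le2n_c|\!|\!|W|\!|\!|$ for every $q$. With $\alpha=8$, this gives $\mathsf N\le2^{25}g$.

Apply Theorem 2(b) with $q=m-1+2k$. If $g\le2^{-22}$, then for all $k\ge1$ and all even $m\ge2$,
$$\mathfrak c\,b^{m-2}\,\Big|W'_m-\sum_{j<k}W^{[j]}_m\Big|_{m-1}\le A_k\,8^{-m}\,g^{k+1}\,n_c^{\,1-m/2-k},$$
where $A_k$ depends only on $k$. This approximates every vertex function to any order in $1/n_c$, uniformly in the volume and in one fixed range of couplings. The improved bounds of [FKT2, Theorem X.2] are the cases $k=1$, $m\in\{2,4\}$, proved there for $g\le2^{-38}$.

## References

[AMR] S. Afchain, J. Magnen, V. Rivasseau, *Renormalization of the 2-point function of the Hubbard model at half-filling*, arXiv:cond-mat/0409231.

[AR] A. Abdesselam, V. Rivasseau, *Explicit fermionic tree expansions*, Lett. Math. Phys. 44 (1998), 77–88.

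[DR] M. Disertori, V. Rivasseau, *Interacting Fermi liquid in two dimensions at finite temperature. Part II: Renormalization*, arXiv:cond-mat/9907131.

[FKT1] J. Feldman, H. Knörrer, E. Trubowitz, *Convergence of perturbation expansions in fermionic models. Part 1: Nonperturbative bounds*, arXiv:math-ph/0209045.

[FKT2] J. Feldman, H. Knörrer, E. Trubowitz, *Convergence of perturbation expansions in fermionic models. Part 2: Overlapping loops*, arXiv:math-ph/0209046.

[FMRT] J. Feldman, J. Magnen, V. Rivasseau, E. Trubowitz, *An infinite volume expansion for many fermion Green's functions*, Helv. Phys. Acta 65 (1992), 679–721.

[FST1] J. Feldman, M. Salmhofer, E. Trubowitz, *Perturbation theory around non-nested Fermi surfaces I*, J. Stat. Phys. 84 (1996), 1209–1336.

[FST3] J. Feldman, M. Salmhofer, E. Trubowitz, *Regularity of interacting nonspherical Fermi surfaces: the full self-energy*, Comm. Pure Appl. Math. 52 (1999), 273–324; arXiv:cond-mat/9705272.

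[OS] P. Obernolte, M. Salmhofer, *Integrating Polchinski's equation by convergent binary tree expansions*, arXiv:2606.21644.

[SW] M. Salmhofer, C. Wieczerkowski, *Positivity and convergence in fermionic quantum field theory*, J. Stat. Phys. 99 (2000), 557–586.
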